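\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[\'Etale and stratified fundamental groups]{An elementary proof that isomorphisms of \'etale
fundamental groups lift to stratified fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14H30, 14G17, 14J60, 14G15}

\keywords{Fundamental group, stratified bundles, descent, graph of Frobenius}

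\begin{abstract}
Biswas, Kumar and Parameswaran proved that a finite generically smooth morphism of smooth projective
varieties is an isomorphism on stratified fundamental groups whenever it is one on \'etale fundamental
groups. A short proof by flat descent is given, which uses neither semistability nor moduli spaces. The case
of Hrushovski's theorem that it needs is also proved, using only heights and the Riemann--Roch theorem for curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Esnault and Mehta \cite{EM} proved
Gieseker's conjecture \cite{Gi} that a simply connected smooth projective variety over $k$ carries only trivial
stratified bundles. Esnault and Srinivas \cite{ES} extended this to morphisms that are trivial on \'etale
fundamental groups, and Sun \cite{Sun} reproved both results by means of representation spaces. Our subject is
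the following theorem of Biswas, Kumar and Parameswaran \cite[Theorem 1.1]{BKP}.

\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth projective varieties over $k$, let $y\in Y(k)$, and let $f:Y\longrightarrow X$ be
finite and generically smooth. If $\pi_1^{et}(f):\pi_1^{et}(Y,y)\longrightarrow\pi_1^{et}(X,f(y))$ is an
isomorphism, then so is $\pi_1^{str}(f):\pi_1^{str}(Y,y)\longrightarrow\pi_1^{str}(X,f(y))$.
\end{theorem}

Sun and Zhang \cite{SZ} and Langer \cite{La} have since treated more general surjective morphisms. The proofs in
\cite{BKP}, \cite{SZ} and \cite{La} all use representation spaces, and through them the boundedness of semistable
sheaves. They use purity of the branch locus to specialize the hypothesis on $f$. They also quote a theorem of
Hrushovski, whose proofs in \cite{Hr} and \cite{Var} rest on Deligne's work on the Weil conjectures. The proof
below quotes none of these results, nor those of \cite{EM} and \cite{ES}.

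Instead of looking for a bundle on $X$ in a moduli space, we construct a descent datum. The two projections
$Y\times_XY\longrightarrow Y$ agree on \'etale fundamental groups, and we show that two morphisms with this
property pull back every stratified bundle to isomorphic ones (Theorem \ref{two}). The property specializes
without any appeal to purity, and the cocycle condition can be checked at a single point.

The proof of Theorem \ref{two} follows the plan of \cite{EM} and \cite{Sun}: a counterexample would produce a
Frobenius periodic counterexample over $\overline\FF_p$. Here the moduli space is replaced by a space of matrices
(Lemma \ref{matrix}). The form of Hrushovski's theorem that we need is Proposition \ref{frob}. For a reader who
grants it, as the earlier papers do, the proof of Theorem \ref{main} ends in Section \ref{descent}. Section
\ref{last} gives an elementary proof of Proposition \ref{frob}, which to our knowledge is new.

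\section{Stratified vector bundles}

Varieties are integral, $F$ is the absolute Frobenius morphism, and $\FF\subset k$ is the algebraic closure of
$\FF_p$. A \emph{stratified bundle} $\cE=(E_n)_{n\ge0}$ on a $k$--scheme $Z$ is a sequence of vector bundles with
isomorphisms $F^*E_{n+1}\cong E_n$. A morphism is a sequence $\phi=(\phi_n)$ of homomorphisms with
$F^*\phi_{n+1}=\phi_n$. For a smooth variety $Z$, the resulting category $\Vect^{str}(Z)$ is Tannakian, and
$\pi_1^{str}(Z,z)$ is its dual for the fiber functor $\cE\longmapsto(E_0)_z$ (see \cite{Gi}, \cite{Sa}). So we
have to prove that $f^*:\Vect^{str}(X)\longrightarrow\Vect^{str}(Y)$ is an equivalence.

Besides textbook material, including faithfully flat descent, we use three classical facts.
\begin{enumerate}
\item[(A)] A vector bundle $V$ of rank $r$ on a smooth projective variety over $\FF$, with $(F^e)^*V\cong V$ for
some $e\ge1$, is associated to a continuous representation of the \'etale fundamental group in
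${\rm GL}_r(\FF_{p^e})$ (\cite[Satz 1.4]{LS}, \cite[Proposition 4.1.1]{Ka}).

\item[(B)] Let $T$ be a variety over $\FF$, with a geometric generic point $\overline\eta$ and a closed point $t$.
Let $Z_T\longrightarrow T$ be flat and projective, with geometrically reduced and connected fibers, and pointed by
a section. Then the specialization homomorphism
${\rm sp}:\pi_1^{et}(Z_{\overline\eta})\longrightarrow\pi_1^{et}(Z_t)$ is surjective
\cite[Exp.~X, Corollaire 2.4]{SGA}. It is functorial in the pointed $T$--scheme $Z_T$, once a lift of
$\overline\eta$ to the henselization of $T$ at $t$ is fixed.

\item[(C)] Given two vector bundles on a scheme flat and projective over a noetherian scheme $B$, the set of
points of $B$ over which they are geometrically isomorphic is constructible. Indeed, it is the image of the scheme of
isomorphisms, which is open in the finite type scheme of homomorphisms \cite[7.7.8]{EGA}.
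\end{enumerate}

The first lemma is well known; its second part is essentially \cite[Proposition 1.7]{Gi}.

\begin{lemma}\label{rigid}
Let $\cV=(V_n)$ and $\cW=(W_n)$ be stratified bundles on a connected projective $k$--scheme $Z$.
\begin{enumerate}
\item A morphism $\phi:\cV\longrightarrow\cW$ is determined by the fiber of $\phi_0$ at any one point.
\item If $Z$ is reduced and $V_n\cong W_n$ for infinitely many $n$, then $\cV\cong\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\phi_n=(F^m)^*\phi_{n+m}$, the closed set of points at which the fiber of $\phi_n$ is zero does not
depend on $n$. At such a point $z$, the matrix entries of $\phi_n$ lie in $\mathfrak m_z^{p^m}$ for every $m$, so
$\phi_n$ is zero near $z$. Hence this set is also open, and $\phi=0$ if it is nonempty. Apply this to the
difference of two morphisms.

(2) As $Z$ is reduced, the $p$--linear maps
$$F^*:\Hom(V_{n+1},W_{n+1})\longrightarrow\Hom(V_n,W_n)$$
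are injective. These spaces have finite dimension and $k$ is perfect, so the maps are bijective for large $n$. An
isomorphism $V_n\longrightarrow W_n$ with $n$ large therefore extends to a morphism $\cV\longrightarrow\cW$. All
its terms are isomorphisms, because $F^*$ preserves the rank of a homomorphism at each point.
\end{proof}

The terms of a stratified bundle are known to form a bounded family (\cite{EM}; see \cite[Proposition 3.1]{Yi}
for another short proof). We obtain an explicit form of this from the regularity of Frobenius direct images, a
device familiar from work on Fujita's conjecture, as in \cite{Ke}.

\begin{lemma}\label{matrix}
Let $(E_n)$ be a stratified bundle of rank $r\ge1$ on a smooth projective variety $Y$ of dimension $d$, and put
$s=r+d$. There is a line bundle $L$ such that every $E_n$ is isomorphic to the image of a homomorphism
$(L^{-1})^{\oplus s}\longrightarrow L^{\oplus s}$ having rank $r$ at every point.
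\end{lemma}

\begin{proof}
Let $\cO_Y(1)$ be very ample and let $\omega$ be the canonical bundle. Choose $m>d$ such that
$H^i(Y,(E_0\oplus E_0^\vee)\otimes\omega(j))=0$ for all $i>0$ and $j\ge m-d$. Put $L=\omega(m)$. The sheaf
$G=F^n_*(E_0\otimes\omega)\cong E_n\otimes F^n_*\omega$ satisfies
$$H^i(Y,G(m-i))=H^i\bigl(Y,E_0\otimes\omega(p^n(m-i))\bigr)=0,\qquad 1\le i\le d.$$
By the Castelnuovo--Mumford criterion, $G(m)$ is globally generated. The iterated Cartier operator
$F^n_*\omega\longrightarrow\omega$ is surjective, so $E_n\otimes L$ is globally generated. The same holds for
$E_n^\vee\otimes L$.

Each of these two bundles is generated by $s$ general sections, since the $s$--tuples that fail to span a given
fiber have codimension $s-r+1>d$. Thus $E_n$ is a quotient of $(L^{-1})^{\oplus s}$ and a subbundle of
$L^{\oplus s}$.
\end{proof}

For a point $z$ of an affine space, $z^q$ denotes its coordinatewise $q$--th power. We say that a statement holds
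for \emph{sufficiently divisible $q$} if it holds for $q=p^{e},p^{2e},p^{3e},\ldots$, for some $e\ge1$. For
example, a given morphism between subvarieties of affine spaces over $\FF$ commutes with $q$--th powers for
sufficiently divisible $q$. The next result is due to Hrushovski (\cite[Corollary 1.2]{Hr},
\cite[Theorem 0.1]{Var}).

\begin{proposition}\label{frob}
Let $u,v:C\longrightarrow N$ be dominant morphisms of varieties over $\FF$, with $N$ closed in an affine space.
For sufficiently divisible $q$, there is a point $x\in C(\FF)$ with $v(x)=u(x)^q$.
\end{proposition}

Its proof, which is independent of everything else, is postponed to Section \ref{last}.

\section{Periodic points over $\overline\FF_p$}

A $k$--point of an $\FF$--scheme is said to lie in a subset if its image does. The density argument in the next
proof is of the kind used in \cite{BGT}.

\begin{lemma}\label{cycle}
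Let $P$ be a quasiprojective $\FF$--scheme, and let $R_1,R_2,\ldots$ be constructible subsets of $P\times P$.
Suppose that there are points $\xi_n\in P(k)$ such that $(\xi_n,\xi_{n+\ell})$ lies in $R_\ell$ for all $n\ge0$
and $\ell\ge1$. Then there are $\ell,m\ge1$ and $\zeta_0,\ldots,\zeta_m\in P(\FF)$ such that $\zeta_m=\zeta_0$
and $(\zeta_i,\zeta_{i+1})\in R_\ell$ for $0\le i<m$.
\end{lemma}

\begin{proof}
Call a set of natural numbers \emph{large} if it has positive upper density. If a finite union is large, so is
one of its members. Let $N\subset P$ be a minimal closed subset such that $I=\{n\mid\xi_n\in N\}$ is large, and
choose an integer $M>0$ with $1/M$ smaller than the upper density of $I$. The $n\in I$ for which none of
$n+1,\ldots,n+M$ is in $I$ have upper density at most $1/M$. So for some $1\le\ell\le M$, the pair
$(\xi_n,\xi_{n+\ell})$ lies in $N\times N$ for a large set of $n$. Let $C\subset N\times N$ be a minimal closed
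subset containing this pair for a large set of $n$.

By the minimality of $N$, it is irreducible and both projections $C\longrightarrow N$ are dominant. By the
minimality of $C$, it is irreducible and the constructible set $C\cap R_\ell$ is dense in it. Replace $N$ by a dense
affine open subset, embedded in an affine space, and $C$ by a dense open subset contained in
$R_\ell\cap(N\times N)$. By Proposition \ref{frob}, there is a $q$ such that $C$ is defined over $\FF_q$ and has
an $\FF$--point $(\zeta,\zeta^q)$. The sequence $\zeta_i=\zeta^{q^i}$ is periodic, and
$(\zeta_i,\zeta_{i+1})\in C$ for all $i$.
\end{proof}

\section{Comparison of two pullbacks}

\begin{theorem}\label{two}
Let $Y$ be a smooth projective variety and $Z$ a reduced connected projective scheme over $k$. Let
$a,b:(Z,z)\longrightarrow(Y,y)$ be pointed morphisms with $\pi_1^{et}(a)=\pi_1^{et}(b)$. Then
$a^*\cE\cong b^*\cE$ for every stratified bundle $\cE=(E_n)$ on $Y$.
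\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{rigid}(2), after discarding finitely many terms we have $a^*E_n\not\cong b^*E_n$ for
all $n$. Take $r,s,L$ as in Lemma \ref{matrix}, and a basis $\lambda_1,\ldots,\lambda_c$ of $H^0(Y,L^{2})$. The
finitely many data $Y,Z,y,z,a,b,L,\lambda_i$ have models over $T=\spec A$ for some finitely generated
$\FF$--subalgebra $A\subset k$. After shrinking $T$, the model $Y_T$ is smooth over $T$, and both $Y_T$ and $Z_T$
are as in (B). We do not spread out the $E_n$.

The affine space $\bA_T^{cs^2}$ parametrizes $s\times s$ matrices of linear combinations of the $\lambda_i$.
These are homomorphisms $(L^{-1})^{\oplus s}\longrightarrow L^{\oplus s}$ on the fibers of $Y_T$. Let $P$ be the
set of those having rank $r$ at every point of the fiber. It is locally closed, because $Y_T\longrightarrow T$ is
universally open and closed; give it the reduced structure. On the reduced scheme $Y_T\times_TP$ the universal
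matrix has constant rank. Its image is therefore a subbundle $\cU$ whose formation commutes with base change. By
Lemma \ref{matrix}, there are points $\xi_n\in P(k)$, all over the given $k$--point of $T$, with
$\cU_{\xi_n}\cong E_n$.

Let $R_\ell\subset P\times_TP\subset P\times_\FF P$ be the subset whose geometric points $(\xi,\xi')$ are those with
$$\cU_\xi\cong(F^\ell)^*\cU_{\xi'}\qquad\text{and}\qquad a^*\cU_\xi\not\cong b^*\cU_\xi .$$
It is constructible by (C), since $F^*$ commutes with restriction to fibers. It contains $(\xi_n,\xi_{n+\ell})$
for all $n$. So Lemma \ref{cycle} gives a cycle $\zeta_0,\ldots,\zeta_m=\zeta_0$ for some $R_\ell$, and this cycle
lies over a single point $t\in T(\FF)$. The bundle $V=\cU_{\zeta_0}$ on $Y_t$ satisfies
$$V\cong(F^{\ell m})^*V\qquad\text{and}\qquad a_t^*V\not\cong b_t^*V .$$
By (A), it is associated to a representation of $\pi_1^{et}(Y_t)$. Hence
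$\pi_1^{et}(a_t)\ne\pi_1^{et}(b_t)$. On the other hand,
$$\pi_1^{et}(a_t)\circ{\rm sp}={\rm sp}\circ\pi_1^{et}(a)={\rm sp}\circ\pi_1^{et}(b)
=\pi_1^{et}(b_t)\circ{\rm sp}.$$
This contradicts the surjectivity in (B).
\end{proof}

\begin{remark}
Taking $b$ constant recovers the theorem of \cite{ES}. Taking moreover $a={\rm Id}_Y$ recovers that of \cite{EM}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{descent}

The morphism $f$ is finite, surjective and generically \'etale. It is flat because $X$ and $Y$ are smooth. Put
$Z=Y\times_XY$ and $Z'=Y\times_XY\times_XY$, with projections $p_i:Z\longrightarrow Y$ and
$p_{ij}:Z'\longrightarrow Z$, and let $\Delta:Y\longrightarrow Z$ be the diagonal. The scheme $Z$ is reduced,
being flat and generically \'etale over $Y$. Its connectedness is known \cite[Theorem 2.4]{BDP}; we include a
proof.

\begin{lemma}\label{conn}
The schemes $Z$ and $Z'$ are connected.
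\end{lemma}

\begin{proof}
Let $\nu:\widetilde Y\longrightarrow Y$ be the normalization in a Galois closure of $k(Y)/k(X)$, and write
$X=\widetilde Y/G$ and $Y=\widetilde Y/H$. Let $I$ be the normal subgroup of $G$ generated by the elements that
fix a closed point. Then $G/I$ acts freely on $\widetilde Y/I$, so $\widetilde Y/HI$ is a connected \'etale cover of
$X$ through which $f$ factors. As $\pi_1^{et}(f)$ is surjective, $G=HI$.

Now $Z$ is the union, over $g\in G$, of the connected sets $Z_g=(\nu,\nu\circ g)(\widetilde Y)$. For $g\in H$ the
set $Z_g$ is the diagonal, and $Z_g$ meets $Z_{g\iota}$ whenever $\iota$ fixes a closed point. Since $G=HI$, it
follows that $Z$ is connected.

The map $p_{12}$ is finite and flat, so every connected component of $Z'$ maps onto $Z$. Every component
therefore meets the connected subscheme $p_{12}^{-1}(\Delta(Y))\cong Z$, and there is only one.
\end{proof}

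Faithfully flat descent applies to stratified bundles and their morphisms term by term, because $F^*$ commutes
with all pullbacks.

Let $\cV,\cW$ be stratified bundles on $X$, and let $\psi:f^*\cV\longrightarrow f^*\cW$ be a morphism. Then
$p_1^*\psi$ and $p_2^*\psi$ agree at $(y,y)$, so they are equal by Lemmas \ref{conn} and \ref{rigid}(1). Hence
$\psi$ descends uniquely to $X$, and $f^*$ is fully faithful.

Let $\cE$ be a stratified bundle on $Y$. Since $fp_1=fp_2$ and $\pi_1^{et}(f)$ is injective, $p_1$ and $p_2$
induce the same homomorphism on $\pi_1^{et}(Z,(y,y))$. Theorem \ref{two} gives an isomorphism
$\phi:p_1^*\cE\longrightarrow p_2^*\cE$. Replacing $\phi$ by $\phi\circ p_1^*(\Delta^*\phi)^{-1}$, we may assume
that $\Delta^*\phi$ is the identity. Then $p_{23}^*\phi\circ p_{12}^*\phi$ and $p_{13}^*\phi$ agree at $(y,y,y)$,
so they are equal by the same two lemmas. Thus $\phi$ is a descent datum, and $\cE$ is the pullback of a
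stratified bundle on $X$.

So $f^*$ is an equivalence, and Theorem \ref{main} follows. \qed

\section{Proof of Proposition \ref{frob}}\label{last}

We fiber $N$ in curves. By induction, there is a curve in $C$ along which $v(x)$ and $u(x)^q$ lie in the same
fiber. The second point has much larger height than the first, and this forces them to come very close at some
place (Lemma \ref{global}). Since Frobenius is contracting, such an approximate solution leads to an exact one
(Lemma \ref{local}). This last step is a form of Hensel's lemma for difference equations; compare \cite{Hr} and
\cite{DH}.

Below, $K$ denotes the function field of a variable curve over $\FF$. For each place $w$ of $K$, extend
$|\cdot|_w=\exp(-{\rm ord}_w)$ to $\overline K$. For a tuple $x$, put
$$|x|_w=\max_i|x_i|_w,\qquad \|x\|_w=\max(1,|x|_w),\qquad h(x)=\sum_w\log\|x\|_w,$$
the height $h(x)$ being defined when the entries are in $K$. We write $A\ll B$ if $A\le cB$ for a constant $c$
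independent of $K$, $w$, $q$ and the points considered.

We have $h(x^q)=q\,h(x)$, and $h(x)>0$ unless all entries of $x$ are in $\FF$. For a polynomial $g$ over $\FF$ we
have $\|g(x)\|_w\le\|x\|_w^{\deg g}$. If $t\in K$ is a root of a polynomial over $K$ with coefficients
$c=(c_0,\ldots,c_m)$ and leading coefficient $c_m\ne0$, then
\begin{equation}\label{root}
\|t\|_w\le|c|_w/|c_m|_w,\qquad\text{and hence}\qquad h(t)\le h(c),
\end{equation}
by the ultrametric inequality and the product formula. Also $h(1/t)=h(t)$ for $t\ne0$.

The induction is on $d=\dim N$. The case $d=0$ is clear, so let $d\ge1$. We are free to shrink $N$ to an affine
open subset, with any embedding, and to replace $C$ by a subvariety on which $u$ and $v$ remain dominant.

In particular, we may assume that $C$ is affine of dimension $d$. Indeed, if $\dim C>d$, take a closed point at
which the fibers of $u$ and $v$ have dimension $\dim C-d$. Take a function vanishing at this point but on no
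component of these two fibers through it. A component of its zero locus through the point has dimension one less,
and so do both fibers at the point. Thus $u$ and $v$ are still dominant on it.

Let $s_1,\ldots,s_d$ be a separating transcendence basis of $\FF(N)$. Let $S$ be a smooth affine variety whose
function field is the algebraic closure of $\FF(s_1,\ldots,s_{d-1})$ in $\FF(N)$. After shrinking $N$, we get a
smooth morphism
$$\rho:N\longrightarrow S$$
whose generic fiber is a geometrically irreducible curve. From now on $N\subset\bA^n$ is fixed, and only $C$ is
shrunk.

\begin{lemma}\label{global}
Replace $C$ by any sufficiently small dense affine open subset, with any closed embedding in an affine space. Then
for $x\in C(K)$ and $z\in N(K)$ with $\rho(z)=\rho(v(x))$ and $z\ne v(x)$,
$$h(z)\ \ll\ h(x)+\sum_w\log^+\frac1{|z-v(x)|_w},$$
where $\log^+=\max(0,\log)$.
\end{lemma}

\begin{proof}
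Let $W=\{(x,z)\in C\times N\mid\rho(z)=\rho(v(x))\}$. It is smooth over $C$, and its generic fiber is an integral
curve over $\Lambda=\FF(C)$; so $W$ is integral. Let $\delta$ be the section $z=v(x)$. By Riemann--Roch, the
regular projective model of the generic fiber has a nonconstant function $\theta$ whose only pole is $\delta$.
It has the following properties.
\begin{enumerate}
\item If $z_i-v_i$ is not identically zero on $W$, then $\theta$ is integral over $\Lambda[1/(z_i-v_i)]$. This is
because the pole of $\theta$ is a pole of $1/(z_i-v_i)$.
\item Each $z_j$ is a root of a polynomial over $\Lambda[\theta]$ whose coefficients generate the unit ideal.
This is because $z_j$ is algebraic over the principal ideal domain $\Lambda[\theta]$.
\end{enumerate}
Only finitely many elements of $\Lambda$ occur in these relations. So once $C$ is small enough, (1) and (2) hold
with $\cO(C)$ in place of $\Lambda$, and $\theta$ is regular on $W\setminus\delta$.

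Let $t=\theta(x,z)\in K$. At a place $w$, apply (1) to an index $i$ for which $|z_i-v_i(x)|_w$ is largest. By
\eqref{root},
$$\log\|t\|_w\ \ll\ \log\|x\|_w+\log^+\frac1{|z-v(x)|_w}.$$
The polynomials in (2) remain nonzero when their coefficients are evaluated at $(x,t)$, so \eqref{root} also gives
$h(z)\ll h(x)+h(t)$. Summing the displayed inequality over $w$ finishes the proof.
\end{proof}

Take $C$ as in Lemma \ref{global}. We shrink it twice more in order to choose its coordinates. First, as $u$ is
generically finite, we may assume that $\cO(C)$ is finite over $\FF[u,1/g_0(u)]$ for some nonzero $g_0\in\cO(N)$.
Choose generators $t_1,\ldots,t_m$ of the $\FF$--algebra $\cO(C)$ that include $u_1,\ldots,u_n$.

Second, as $v$ is generically finite, $t_j$ has a monic minimal polynomial $Q_j$ over the field
$\FF(v)[t_1,\ldots,t_{j-1}]$. Let $g(v)$, with $g\in\cO(N)$, be a common denominator of the coefficients of all
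the $Q_j$. Invert it, and put $t_0=1/g(v)$ and $Q_0=g(v)t_0-1$. Then $C$ is the closed subscheme of
$N\times\bA^{m+1}$ given by
\begin{equation}\label{tri}
Q_j(v,t_0,\ldots,t_j)=0,\qquad 0\le j\le m.
\end{equation}
Indeed, the algebra defined by these equations is free over $\cO(N)[1/g]$, so it embeds in its generic fiber
$\FF(C)$. We use $(v,t_0,\ldots,t_m)$ as coordinates on $C$.

For $j\ge1$ we have $h(t_j(x))\ll h(u(x))$, by \eqref{root} and $h(1/t)=h(t)$. The same then holds for $t_0$,
which is the inverse of a polynomial in $t_1,\ldots,t_m$, and for the $v_i$. Therefore
\begin{equation}\label{comp}
h(x)\ \ll\ h(u(x))\qquad\text{for } x\in C(K).
\end{equation}
Represent the $Q_j$ by polynomials over $\FF$, monic in $t_j$ for $j\ge1$. Let $D$ bound their total degrees, and
put $\alpha=(3D)^{m+1}$.

\begin{lemma}\label{local}
Suppose that $N$ is defined over $\FF_q$, that $q\ge2\alpha$, and that $v(x)=u(x)^q$ has no solution in $C(\FF)$.
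Then
$$|v(x)-u(x)^q|_w\ \ge\ \|x\|_w^{-\alpha}$$
for every place $w$ and every $x\in C(\overline K)$.
\end{lemma}

\begin{proof}
We omit $w$ from the notation. Let $x=(v(x),t_0,\ldots,t_m)$ and $0<\varepsilon<\|x\|^{-1}$. We claim that every
$z\in N(\overline K)$ with $|z-v(x)|\le\varepsilon^\alpha$ is $v(x')$ for some $x'\in C(\overline K)$ with
$|x'-x|\le\varepsilon$.

We solve the equations \eqref{tri} in turn. At step $j$, put $\gamma=\varepsilon^{(3D)^{m-j}}$. The coordinates
$z,t'_0,\ldots,t'_{j-1}$ found so far differ from those of $x$ by at most $\gamma^{3D}$. Since
$\|x\|<\gamma^{-1}$, substituting them changes the value of a polynomial over $\FF$ of degree at most $D$ by at
most $\gamma^{2D}$. At $x$, the leading coefficient of $Q_j$ in its last variable is $1$ or $1/t_0$, of absolute
value greater than $\gamma$. So the one-variable polynomial $Q(\tau)=Q_j(z,t'_0,\ldots,t'_{j-1},\tau)$ has leading
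coefficient of absolute value greater than $\gamma$, while $|Q(t_j)|\le\gamma^{2D}$. The product of the distances
from $t_j$ to the roots of $Q$ is thus at most $\gamma^D$. As $1\le\deg Q\le D$, some root $t'_j$ satisfies
$|t'_j-t_j|\le\gamma$. This proves the claim.

If the lemma fails at $x$, then $|v(x)-u(x)^q|\le\varepsilon^\alpha$ for some $0<\varepsilon<\|x\|^{-1}$. Apply
the claim to $z=u(x)^q$. Then $\|x'\|=\|x\|$ and, the $u_i$ being among the coordinates,
$$|v(x')-u(x')^q|=|u(x)-u(x')|^q\le\varepsilon^q\le(\varepsilon^2)^\alpha .$$
Repeating this with $(x',\varepsilon^2)$ in place of $(x,\varepsilon)$, we get a bounded sequence of points of $C$
along which $v-u^q$ tends to zero. But the Nullstellensatz gives an identity $1=\sum_ib_i\,(v_i-u_i^q)$ with
$b_i\in\cO(C)$, and the $b_i$ are bounded along the sequence. This is a contradiction.
\end{proof}

\begin{proof}[{Proof of Proposition \ref{frob}}]
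Let $q\ge2\alpha$ be sufficiently divisible. By the induction hypothesis applied to
$\rho u,\rho v:C\longrightarrow S$, the closed subset
$$\Sigma=\{x\in C\mid\rho(v(x))=\rho(u(x)^q)\}$$
is nonempty. It is an inverse image of the diagonal of $S$, which is smooth of dimension $d-1$. So $\Sigma$ is
locally defined by $d-1$ equations in the $d$--dimensional variety $C$, and it contains an irreducible curve. Let
$K$ be the function field of this curve and $x\in C(K)$ its generic point. Then $h(x)>0$.

Suppose that $v=u^q$ has no solution in $C(\FF)$, and put $z=u(x)^q$. By Lemma \ref{local}, we have $z\ne v(x)$,
and the sum in Lemma \ref{global} is at most $\alpha\,h(x)$. Hence \eqref{comp} and Lemma \ref{global} give
$$q\,h(x)\ \ll\ q\,h(u(x))\ =\ h(z)\ \ll\ h(x).$$
The constants do not depend on $q$ or $K$, so this is impossible for large $q$.
\end{proof}

\end{document}
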